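\documentclass[a4paper,10pt]{article}
\usepackage[top=2.5cm,left=2.5cm,right=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bb}[2]{[\![#1,#2]\!]}

\begin{document}

\begin{center}
{\Large\textbf{First-order Euler gravity in all even dimensions:}}

\medskip

{\Large\textbf{a Hamilton-Jacobi constraint analysis}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the Hamilton-Jacobi analysis of the two-dimensional first-order Einstein-Hilbert action to the first-order Euler (Palatini Gauss-Bonnet) action in every even dimension $D\geq4$. For generic data we eliminate the non-involutive constraints and integrate the characteristic equations. There are $\frac12D^2(D-3)+1$ local degrees of freedom, and their evolution is pure gauge. We then prove that, in each of these dimensions, the theory has a second sector, with a Hamiltonian constraint, non-trivial evolution and $\frac12D^2(D-3)$ degrees of freedom.
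\end{abstract}

\section{Introduction}

The Hamilton-Jacobi (HJ) formalism treats the constraints of a singular system as partial differential equations and asks when they are integrable \cite{cara,guler,NIC}. Bertin, Pimentel and Pompeia \cite{BPP} applied it to the two-dimensional Einstein-Hilbert action with independent metric and connection, which is not equivalent to the metric action \cite{Deser}. They removed the non-involutive constraints with generalized brackets (GB), recovered the $SO(2,1)$ algebra of \cite{KKM}, and obtained the field equations.

That action is the first of a family: the Euler density in $D=2n$ dimensions, evaluated on a connection independent of the metric. Janssen and Jim\'enez-Cano \cite{JJC} showed that the non-metricity prevents these Lagrangians from being total derivatives. The work closest to ours is that of Ba\~nados and Henneaux \cite{BH}, who gave the Hamiltonian analysis for $D=2$ and $D=4$, and later solved the case $D=2$ on a strip \cite{BH2}. In four dimensions they observed that the matrix of constraint brackets has variable rank. Where the rank is maximal they found hidden gauge symmetries and nine local degrees of freedom.

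Here we treat every even $D\geq4$, in Lorentzian or Euclidean signature, and we go beyond the region of maximal rank. We prove two statements, both local in space-time.

\begin{itemize}
\item[(A)] \emph{For generic data the theory reduces to a Lorentz connection subject to Gauss and spatial diffeomorphism constraints only. It has $\frac12D^2(D-3)+1$ degrees of freedom per point, whose evolution is pure gauge. A further $\frac12(D-1)(D-2)$ components of the traceless non-metricity are arbitrary functions.}
\item[(B)] \emph{There is a non-empty sector of real solutions in which exactly one more involutive constraint appears. It has $\frac12D^2(D-3)$ degrees of freedom per point, and its evolution is not a combination of frame rotations and spatial diffeomorphisms.}
\end{itemize}
For $D=4$, (A) gives the nine degrees of freedom of \cite{BH}. To our knowledge, (A) for $D\geq6$ and (B) in any dimension have not been established before.

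The reduced system in (A) is of the type introduced by Husain and Kucha\v{r} \cite{HK}. The strategy of fixing a generic rank by an example built on a spatial symplectic form comes from higher-dimensional Chern-Simons theory \cite{BGH}. The splitting of the connection that we use is the one of \cite{JJC}.

Section 2 recalls the formalism. In section 3 we derive the constraints, find the zero modes of their brackets, build the GB and obtain the field equations. Section 4 discusses the scope of the results.

\section{The HJ formalism}

A singular system gives a set of HJ equations $H'_A=0$, each associated with a parameter $x^A$. The characteristic equations are $\dd f=\{f,H'_A\}\dd x^A$, and the integrability conditions $\dd H'_A=0$ read
\begin{equation}
M_{AB}\,\dd x^B=0,\qquad M_{AB}\equiv\{H'_A,H'_B\}. \label{int}
\end{equation}
The allowed evolutions are therefore the zero modes of $M$. If the rank of $M$ varies, some evolutions are possible only on a subset of the constraint surface.

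A subset $H'_a$ with invertible $M_{ab}$ is non-involutive. It is eliminated by the GB \cite{NIC}
\begin{equation}
\{f,g\}^*=\{f,g\}-\{f,H'_a\}(M^{-1})^{ab}\{H'_b,g\}. \label{GB}
\end{equation}
The system is integrable when the GB of the remaining constraints vanish on the constraint surface. The number of degrees of freedom is then the number of remaining canonical pairs minus the number of independent involutive constraints. Smearing functions will have compact support.

\section{The First-Order Euler Action}

Let $\mathcal R^a{}_b$ be the curvature of a general linear connection, and $\mathcal R^{ab}=\mathcal R^a{}_cg^{cb}$. The action is
\begin{equation}
\int\sqrt{|g|}\,\epsilon_{a_1\dots a_D}\,\mathcal R^{a_1a_2}\wedge\dots\wedge\mathcal R^{a_{D-1}a_D}. \label{action}
\end{equation}
It is invariant under projective shifts of the connection. For $D=2$ each projective class contains exactly one symmetric connection, so (\ref{action}) is the action of \cite{BPP}.

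Put $d=D-1$ and $m=D-2$. Let $\mathfrak h=\Lambda^2\mathbb R^D$ be the antisymmetric operators and $\mathfrak p$ the traceless symmetric ones, so that $\dim\mathfrak h=\frac12d(d+1)$ and $\dim\mathfrak p=\dim\mathfrak h+d$. We represent elements of $\mathfrak p$ by symmetric operators modulo the identity, and write
\[
(a\wedge b)x=a(b\cdot x)-b(a\cdot x),\qquad (a\odot b)x=a(b\cdot x)+b(a\cdot x),\qquad \ip AB=\tfrac12\tr AB .
\]

In an orthonormal frame the connection is the sum of an $\mathfrak h$-connection $\omega$, a $\mathfrak p$-valued 1-form $Q$ (the traceless non-metricity) and a trace. The frame and the trace drop out of (\ref{action}), so they are pure gauge. Up to a constant, the Lagrangian is the polynomial $P(F)$ defined by
\begin{equation}
\frac{F^n}{n!}=P(F)\,\dd^Dx\otimes e_1\wedge\dots\wedge e_D,\qquad F_{\mu\nu}=R_{\mu\nu}+[Q_\mu,Q_\nu]. \label{P}
\end{equation}
Here $R$ is the curvature of $\omega$, and products are exterior in the form indices and in the internal indices separately. Define $B^{\mu\nu}=-B^{\nu\mu}$ by $\delta P=\frac12\ip{B^{\mu\nu}}{\delta F_{\mu\nu}}$. Since $P$ is a density,
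\begin{equation}
\ip{B^{\mu\nu}}{F_{\rho\nu}}=\delta^\mu_\rho P. \label{dens}
\end{equation}

For $i=1,\dots,d$ set $X_i=F_{0i}$, $B^i=B^{0i}$ and $S=Q_0$. Then $P=\ip{B^i}{X_i}$, the $B^i$ depend only on the spatial components $F_{jk}$, and $B^{ij}$ is linear in $X$. We impose the definition of $X_i$ with a multiplier $\pi^i$ and obtain the equivalent Lagrangian
\begin{equation}
\mathcal L=\ip{\pi^i}{\dot\omega_i}+\ip{\omega_0}{G}-K,\qquad K=\ip{X_i}{\phi^i}-\ip SC, \label{L}
\end{equation}
with independent $\omega_0$, $X_i$ and $S$. Let $\nabla$ be the covariant derivative of $\omega$, and $\rho^i$ the momentum of $Q_i$. The canonical Hamiltonian vanishes, and the constraints are
\begin{equation}
\rho^i=0,\qquad \phi^i\equiv\pi^i-B^i=0,\qquad C\equiv[Q_i,\pi^i]=0,\qquad G\equiv\nabla_i\pi^i=0. \label{con}
\end{equation}
The differentials of their parameters are $\dd Q_i$, $X_i\dd t$, $-S\dd t$ and $-\omega_0\dd t$.

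For $D=2$, the equations $G=C=0$ are the three $SO(2,1)$ constraints of \cite{BPP} in an orthonormal frame. In that case $B^1$ is constant, $C=0$ forces $Q_1=0$, and $\phi^1$ shifts $\omega_1$ arbitrarily, so no degree of freedom is left. From now on $D\geq4$. We split $i=(\alpha,z)$, with $\alpha=1,\dots,m$. We also split $\mathbb R^D=W\oplus E$, with orthonormal bases $e_\alpha$ of $W$ and $u,v$ of $E$.

\subsection{Analysis of the $M$ matrix: generic rank}

Write $\Psi=(\phi^i,C)$. The relevant block of $M$ is $\{\Psi,\rho\}$, which is the algebraic matrix $J=\partial\Psi/\partial Q$. The integrability condition of $\rho^i$ is $\partial K/\partial Q_i=0$, that is,
\begin{equation}
[B^{ij}(X),Q_j]=[B^i,S]. \label{zm}
\end{equation}
We call its solutions $(X,S)$ \emph{zero modes}, and let $\nu$ be the dimension of the space they form. Equation (\ref{dens}) gives $\ip{B^i}{F_{ji}}=0$, and hence the identity
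\begin{equation}
V_j\equiv\ip{\pi^i}{R_{ji}}=\ip{F_{ji}}{\phi^i}-\ip{Q_j}{C}. \label{V}
\end{equation}
As $V_j$ does not contain $Q$, each spatial vector $\xi$ gives a zero mode $(X_i,S)=(\xi^jF_{ji},\xi^jQ_j)$ on $\Psi=0$. We call these modes \emph{trivial}. They span $d$ dimensions whenever
\begin{equation}
\xi^jR_{j\alpha}=0\ \text{ for all }\alpha\quad\Longrightarrow\quad\xi=0. \label{T}
\end{equation}
Counting the rows and columns of $J$ gives
\begin{equation}
\dim\ker J=\tfrac12d(d-1)+\nu-d. \label{index}
\end{equation}

Let $\mathcal X$ be the set of values $(R_{ij},\pi^i,Q_i)$ at a point which solve $\Psi=0$, and for which no non-zero element of $\mathfrak p$ commutes with all the $\pi^i$. The last condition says that the linear map $Q\mapsto C$ is onto. Using $F$ in place of $R$ as a variable, we see that the full differential of $\Psi$ is onto along $\mathcal X$, and that $\mathcal X$ is a vector bundle over a Zariski open set of tensors $F_{ij}$. A point of $\mathcal X$ is \emph{regular} if (\ref{T}) holds and $\nu=d$. These are the generic data of statement (A):
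\begin{quote}
\emph{The set $\mathcal X$ is non-empty, and its regular points are open and dense.}
\end{quote}

The complexification of $\mathcal X$ is irreducible and independent of the signature, and its real points are Zariski dense. Both (\ref{T}) and $\nu\leq d$ are Zariski open conditions. The first holds for $R_{ij}=e_i\wedge e_j$, and hence for generic $F$ with $Q=0$. It is therefore enough to find one Euclidean point of $\mathcal X$ with $\nu\leq d$.

\paragraph{The curvature.} Let $\Omega=\sum_{r=1}^{n-1}e_r\wedge e_{r+n-1}$. Put $c_s=1$ for $s\leq n-2$ and $c_{n-1}=2-n$, so that $\sum c_s=0$. As the only non-zero components of the spatial curvature take
\[
F_{2s-1,2s}=\Omega+c_s\,u\wedge v\quad(s=1,\dots,n-1),\qquad F_{z\alpha}=\ve\psi_\alpha .
\]
Let $L_s:\mathfrak h\to\mathfrak h$ represent the bilinear form $(Y,Y')\mapsto YY'\prod_{r\neq s}F_{2r-1,2r}$. For $n=2$ the product is $1$. For $n\geq3$ it equals
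\begin{equation}
\Omega^{n-2}-c_s\,u\wedge v\wedge\Omega^{n-3}=\Big(\Omega-\frac{c_s}{n-2}\,u\wedge v\Big)^{n-2}. \label{Lef}
\end{equation}
Multiplication by the $(n-2)$th power of a symplectic bivector is an isomorphism $\Lambda^2\to\Lambda^{2n-2}$ (the Lefschetz isomorphism), so every $L_s$ is invertible. From (\ref{P}), $B^z$ is a non-zero multiple of $u\wedge v$, and
\begin{gather*}
B^{2s}=\ve L_s\psi_{2s-1},\qquad B^{2s-1}=-\ve L_s\psi_{2s},\\
B^{z,2s-1}=L_sX_{2s},\qquad B^{z,2s}=-L_sX_{2s-1},\qquad B^{2s-1,2s}=L_sX_z+O(\ve).
\end{gather*}
The other $B^{\alpha\beta}$ are $O(\ve)$. We may thus prescribe $B^\alpha=\ve b^\alpha$ freely, and use $Y^\alpha=B^{z\alpha}$ as unknowns in place of $X_\alpha$. We write $Z_s=L_sX_z$.

\paragraph{The non-metricity.} Take $Q_{2s}=\tilde Q_{2s-1}$, $Q_{2s-1}=-\tilde Q_{2s}$ and $Q_z=\Lambda+\ve\Lambda'$, where $\Lambda=\mathrm{diag}(1,\dots,m,0,0)$ and
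\[
\tilde Q_\alpha=e_\alpha\odot\Big(u+v+\sum_{\beta>\alpha}e_\beta\Big)+u\odot u,\qquad
b^\alpha=\sum_{\beta<\alpha}e_\alpha\wedge e_\beta+r_\alpha\wedge u,\quad r_\alpha\in W.
\]
On $\mathfrak p$, the map $[B^z,\cdot\,]$ has kernel $\mathrm{Sym}\,W$. Its image consists of the traceless symmetric matrices with zero $W$ block. Hence $C=0$ can be solved for $\Lambda'$ if the $W$ block of $[b^\alpha,Q_\alpha]$ vanishes.

The $r_\alpha$ contribute $A+A^T$ to this block, where $A=\sum r_\alpha(Q_\alpha u)_W^T$. This matrix is arbitrary, because the $(Q_\alpha u)_W$ form a basis of $W$. We choose $A=A_0+\tau A_1$. The symmetric matrix $A_0$ cancels the rest of the block, and $A_1$ is antisymmetric with no zero off the diagonal.

\paragraph{The zero modes.} Write $S=S_0/\ve+S_1$, with $S_0\in\mathrm{Sym}\,W$ and $S_1$ in a fixed complement. At $\ve=0$, equation (\ref{zm}) becomes
\begin{gather}
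[Z_s,\tilde Q_\alpha]-[Y^\alpha,\Lambda]=[b^\alpha,S_0],\qquad\alpha\in\{2s-1,2s\}, \label{za}\\
[Y^\alpha,Q_\alpha]=[B^z,S_1]. \label{zz}
\end{gather}
A small perturbation cannot enlarge the dimension of a kernel, so it suffices to solve this system.

The diagonal and $uv$ entries of (\ref{za}) do not contain $Y^\alpha$. The $uu$, $vv$ and $uv$ entries give $(Z_s)_{u\alpha}=(Z_s)_{v\alpha}=(Z_s)_{uv}=0$. The $\beta\beta$ entry gives $(Z_s)_{\alpha\beta}=0$ if $\beta>\alpha$, and $(S_0)_{\alpha\beta}=0$ if $\beta<\alpha$. Thus $S_0$ is diagonal, and for $n=2$ we already have $X_z=0$.

For $n\geq3$ we have $Z_1=\dots=Z_{n-2}$, and (\ref{Lef}) shows that $Z_1-Z_{n-1}\in\Lambda^2W$. The conditions just found then make $Z_1$ a multiple of $e_{m-1}\wedge e_m$. Also by (\ref{Lef}), $L_s(e_{n-2}\wedge e_{n-1})$ is a fixed non-zero multiple of $c_s\,e_{m-1}\wedge e_m$. Hence $X_z\propto e_{n-2}\wedge e_{n-1}$, and the condition $(Z_{n-1})_{m-1,m}=0$ gives $X_z=0$.

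Let $s_a$ and $\Lambda_a$ be the diagonal entries of $S_0$ and $\Lambda$. Equation (\ref{za}) now leaves the $m$ numbers $Y^\alpha_{uv}$ free, and fixes all other entries:
\[
Y^\alpha_{ab}=-b^\alpha_{ab}\,\frac{s_a-s_b}{\Lambda_a-\Lambda_b}.
\]
The $W$ block of (\ref{zz}) equates $\tau[\Lambda^{-1}S_0,A_1]$ to a linear function of $S_0$ that does not depend on $\tau$. The commutator vanishes only for $S_0\propto\Lambda$. So for large $\tau$ at most one parameter survives in $S_0$. The rest of (\ref{zz}) determines $S_1$, and therefore $\nu\leq m+1=d$.

It remains to check that the point lies in $\mathcal X$. An element $S$ commuting with all $B^i$ belongs to $\mathrm{Sym}\,W$, and is diagonal by the argument above. It also obeys $Sr_\alpha=0$, that is, $SA=0$. For large $\tau$ no row of $A$ vanishes, so $S=0$. This proves the claim.

\subsection{Analysis of the $M$ matrix: an additional zero mode}

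Let $\mathcal Y$ be the set of $(R_{ij},\pi^i)$ obeying $V_j=0$ and (\ref{T}). It is a manifold, because $V_j=0$ can be solved for $d$ components of $\pi^\alpha$. Where (\ref{T}) holds, forgetting $Q$ defines a map $\pr:\mathcal X\to\mathcal Y$ with $\ker\dd\,\pr=\ker J$. Since $\dim\mathcal X-\dim\mathcal Y=\frac12d(d-1)$, equation (\ref{index}) shows that $\pr$ is a submersion exactly at the regular points. We now prove:
\begin{quote}
\emph{There are a real analytic hypersurface $H(R,\pi)=0$ in an open subset of $\mathcal Y$, and an analytic function $\bar Q(R,\pi)$ on it, such that $(R,\pi,\bar Q)\in\mathcal X$ and $\nu>d$. The equations $V_j=H=0$ can be solved for $D$ components of $\pi^\alpha$.}
\end{quote}
We first construct a point with a non-trivial zero mode whose Hessian $\partial^2K/\partial Q^2$ is non-degenerate on $\ker J$, and definite there if $D\geq6$. We then obtain the hypersurface near that point.

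\paragraph{The configuration.} Let $W$ be Euclidean, with an orthogonal complex structure $I$, and let $v\cdot v=1$ and $u\cdot u=\eta=\pm1$. Take
\begin{equation}
\begin{aligned}
F_{\alpha\beta}&=e_\alpha\wedge e_\beta,& F_{z\alpha}&=\ve\,(u\wedge Ie_\alpha+v\wedge e_\alpha),\\
Q_\alpha&=v\odot e_\alpha+c\,u\odot Ie_\alpha,\qquad& Q_z&=1_W+\ve\kappa\,v\odot v.
\end{aligned}\label{conf}
\end{equation}
We choose $c\neq0$ small, and then $\ve\neq0$ small depending on $c$. The configuration is invariant under $U(m/2)$ acting simultaneously on $W$ and on the $x^\alpha$. For $p,p'\in E$, $x,y\in W$, $A\in\mathrm{Sym}\,E$ and $\sigma\in\mathrm{Sym}\,W$ we will use
\begin{align*}
[p\odot x,p'\odot y]&=(x\cdot y)\,p\wedge p'+(p\cdot p')\,x\wedge y,&[A+\sigma,p\odot x]&=Ap\wedge x-p\wedge\sigma x,\\
[p\wedge x,p'\odot y]&=(x\cdot y)\,p\odot p'-(p\cdot p')\,x\odot y,&[p\wedge x,A+\sigma]&=p\odot\sigma x-Ap\odot x.
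\end{align*}

For an operator $O$ on $W$ put $\hat O=\dd x^\alpha\otimes Oe_\alpha$, so that $F=\frac12\hat1^2+\ve\,\dd z\,(u\hat I+v\hat1)$. Write the mixed ($EW$) part of $X_\alpha$ as $u\wedge X^ue_\alpha+v\wedge X^ve_\alpha$, and similarly for $F_{z\alpha}$. These parts enter $P$ through a non-zero multiple of
\begin{equation}
(X^u,F_z^v)-(X^v,F_z^u),\qquad (O,O')\equiv\tr O\,\tr O'-\tr OO', \label{pair}
\end{equation}
which is a non-degenerate pairing. It follows that
\[
B^z=b_0\,u\wedge v,\qquad B^\alpha=\ve\,(b_1\,u\wedge e_\alpha+b_2\,v\wedge Ie_\alpha),
\]
with non-zero constants that depend only on $m$ and $\eta$. No non-zero element of $\mathfrak p$ commutes with all of these. Moreover $[B^i,Q_i]=\ve\,(2\kappa b_0+mb_1+mcb_2)\,u\odot v$. We fix $\kappa$ so that this vanishes, and the point then lies in $\mathcal X$.

\paragraph{The kernel of $J$.} A variation $\delta Q$ lies in $\ker J$ when $[B^i,\delta Q_i]=0$ and $F^{n-2}\delta F=0$. With $\delta F=f+\dd z\,f'$, the second condition reads
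\begin{equation}
\hat1^{m-2}f=0,\qquad \hat1^{m-2}f'+(m-2)\,\ve\,\hat1^{m-4}(u\hat I+v\hat1)f=0. \label{ker}
\end{equation}
The last term is absent for $m=2$. The problem splits into parts that are even and odd under $-1\in U(m/2)$.

In the even part, $\delta Q_\alpha=u\odot O^ue_\alpha+v\odot O^ve_\alpha$ and $\delta Q_z$ is block diagonal. The condition $[B^i,\delta Q_i]=0$ gives $\delta Q_z=\Sigma+O(\ve)$ with $\Sigma\in\mathrm{Sym}\,W$, and requires $\eta b_1O^u-b_2O^vI$ to be antisymmetric. At $\ve=0$ the mixed part of $f'$ vanishes by (\ref{pair}), which gives $O^v=-\Sigma$ and $O^u=-c\Sigma I$. Since $b_2\neq\eta cb_1$, it follows that $\Sigma$ commutes with $I$. But the $u\wedge v$ part of $f$ is $2c(I\Sigma+\Sigma I)$, and it must vanish by (\ref{ker}). Hence $\Sigma=0$, and the even kernel is zero for small $\ve$.

In the odd part, with $\sigma_\alpha\in\mathrm{Sym}\,W$ and $a,w,k^u,k^v\in W$,
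\[
\delta Q_\alpha=\sigma_\alpha+a_\alpha\,u\odot v+\tfrac12\eta\,w_\alpha\,u\odot u,\qquad \delta Q_z=\ve\,(u\odot k^u+v\odot k^v).
\]
Put $\theta=\sigma_\alpha e_\alpha$, $\sigma_x=x^\alpha\sigma_\alpha$ and $\bb Oa(x,y)=(a\cdot y)Ox-(a\cdot x)Oy$. Then $f=-u\wedge U-v\wedge T$, where
\begin{equation}
\begin{aligned}
T(x,y)&=\sigma_xy-\sigma_yx+\eta c\,\bb Ia(x,y),\\
U(x,y)&=c\,\big(\sigma_xIy-\sigma_yIx+\bb Iw(x,y)\big)+\bb1a(x,y).
\end{aligned}\label{TU}
\end{equation}
Such a tensor has three traces, defined by
\[
T_1\cdot x=e_\beta\cdot T(x,e_\beta),\qquad T_2\cdot x=e_\beta\cdot T(x,Ie_\beta),\qquad T_3=\tfrac12T(e_\beta,Ie_\beta).
\]
The first equation in (\ref{ker}) says that $T_1=U_1=0$. The $\Lambda^2W$ part of $f'_\alpha$ is $\ve(k^v\wedge e_\alpha+\eta c\,k^u\wedge Ie_\alpha)$, and the second equation makes its trace vanish. This trace, $U_1=0$ and $[B^i,\delta Q_i]=0$ give
\begin{align*}
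(m-1)k^v&=\eta c\,Ik^u,&(m-1)a&=c\,I(\theta-w),\\
b_0k^v&=b_1(w-\theta)+b_2Ia,&b_0k^u&=\eta b_2\,\sigma_\alpha Ie_\alpha-b_1a.
\end{align*}
Normalize $|\sigma|^2+|a|^2+|w|^2=1$. Then $k^u$ is bounded, so $k^v$ and $a$ are $O(c)$. Substituting back, we get, uniformly in $\ve$,
\begin{equation}
w-\theta=O(c),\qquad a=O(c^2),\qquad U=O(c). \label{est}
\end{equation}

For $m=2$, the condition $T_1=0$ implies $T=0$. For $m\geq4$ we use the $u\wedge v$ part of the second equation in (\ref{ker}). The dual of $\hat1^{m-4}\hat OT$ is proportional to $\frac12\delta^{\mu\alpha\beta\gamma}_{abcd}O^c{}_\alpha T^d_{\beta\gamma}$. When $T_1=0$, expanding the generalized delta gives
\[
T(Ox,y)+T(x,Oy)+OT(x,y)-(\tr O)\,T(x,y),
\]
up to a term of the form $\bb1\zeta$. The contribution of $f'$ has this last form too. Taking $O=I$ for $T$ and $O=1$ for $U$, we find, for some $\zeta\in W$,
\begin{equation}
T(Ix,y)+T(x,Iy)+IT(x,y)+(m-3)\,U(x,y)=\bb1\zeta(x,y). \label{DT}
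\end{equation}
The three traces of (\ref{DT}) are
\[
2T_2=(1-m)\zeta,\qquad -IT_2+(m-3)U_2=-I\zeta,\qquad IT_3+(m-3)U_3=-I\zeta .
\]
They give $I\zeta=-2(m-3)U_2/(m+1)=O(c)$ and
\begin{equation}
I(T_2-T_3)=(m-3)\Big(\frac{m-3}{m+1}\,U_2+U_3\Big). \label{obs}
\end{equation}
The operator acting on $T$ in (\ref{DT}) is a sum of three commuting complex structures. Its eigenvalues are among $\pm i,\pm3i$, so it is invertible and $T=O(c)$.

For every $m$, then, (\ref{TU}) shows that $\sigma$ becomes totally symmetric as $c\to0$. In this limit $U_2/c\to(m-2)\theta$ and $U_3/c\to0$. On the other hand, (\ref{TU}) gives $T_2-T_3=\eta c(m-2)a=O(c^3)$. Comparing with (\ref{obs}), we conclude that every limit of normalized elements of $\ker J$ obeys
\begin{equation}
\sigma\ \text{totally symmetric},\qquad a=0,\qquad w=\theta,\qquad \theta=0\ \text{ if }\ m\geq4. \label{lim}
\end{equation}

\paragraph{The zero mode.} We look for a $U(m/2)$-invariant solution of (\ref{zm}). Take $X_z$ in the span of $u\wedge v$ and $e_\alpha\wedge Ie_\alpha$, and $S$ in the span of $u\odot v$ and $v\odot v$. By (\ref{pair}), the invariant $X_\alpha$ are parametrized by $B^{z\alpha}=p\wedge e_\alpha+p'\wedge Ie_\alpha$, with $p,p'\in E$. There are eight unknowns. By invariance there are only seven equations, four for $i=\alpha$ and three for $i=z$.

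At $\ve=0$, $X_z$ is parametrized by $B^{\alpha\beta}=\gamma_1\,e_\alpha\wedge e_\beta+\gamma_2(Ie_\alpha\cdot e_\beta)\,u\wedge v$. The equations for $i=\alpha$ give
\[
p=\big((m-1)\gamma_1+\eta c\gamma_2\big)v,\qquad p'=(c\gamma_1+\gamma_2)u .
\]
The equations for $i=z$ determine $S$ and require $p\cdot v+c\,p'\cdot u=0$. The solution is unique up to scale:
\[
\gamma_1=1,\qquad\gamma_2=-\frac{\eta(m-1)+c^2}{2c},\qquad p=\tfrac12(m-1-\eta c^2)\,v\neq0 .
\]
The system thus has rank seven, and the solution continues to small $\ve$. Since $p\neq0$, $X_\alpha$ has a component along $u\wedge e_\alpha$, which no $\xi^jF_{j\alpha}$ has. The $D$ rows $X_\alpha$, $F_{j\alpha}$ are therefore independent, and the mode is non-trivial.

Along this mode consider $\mathfrak q(\delta Q)=\ip{B^{ij}}{[\delta Q_i,\delta Q_j]}$ on $\ker J$. The $\gamma_2$ term is of order $|\gamma_2||a||w|=O(c)$, by (\ref{est}). Hence, as $\ve\to0$,
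\[
\mathfrak q\to\sigma_\alpha e_\beta\cdot\sigma_\beta e_\alpha-|\theta|^2+O(c).
\]
If $m\geq4$, (\ref{lim}) shows that $\mathfrak q\to1$ on normalized elements, so $\mathfrak q$ is positive definite. If $m=2$, (\ref{index}) gives $\dim\ker J\geq4$, while (\ref{lim}) defines a space of dimension four. Then $\ker J$ converges to that space, and $\nu=d+1$. The limit of $\mathfrak q$ is the non-degenerate form $|\sigma^0|^2-\frac14|\theta|^2$, where $\sigma^0$ is the traceless part of $\sigma$.

Finally, multiply $Q_i$ and $S$ by a small number $\mu$, keeping $F$ and $X$ fixed. This preserves (\ref{zm}) and $\ker J$, and gives $\partial^2K/\partial Q^2=-\mathfrak q+O(\mu^2)$. Since $R=F+O(\mu^2)$, the rows $R_{0\alpha}=X_\alpha-[S,Q_\alpha]$ and $R_{j\alpha}$ are independent. In particular (\ref{T}) holds. Call this point $x_0$, and put $y_0=\pr(x_0)$.

\paragraph{The hypersurface.} Let $\ell$ be the function on $\mathcal Y$ obtained from $K$ by freezing $Q$, $X$ and $S$ at their values at $x_0$. Because $K$ vanishes on $\mathcal X$ and $\partial K/\partial Q=0$ at $x_0$, the function $\ell\circ\pr$ has a critical point at $x_0$, with value zero. Its Hessian on $\ker J$ is $-\partial^2K/\partial Q^2$.

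As coordinates on $\mathcal Y$ use $R$, $\pi^z$ and the components of $\pi^\alpha$ left free by $V_j=0$. The row $\partial\ell/\partial\pi^\alpha=R_{0\alpha}$ is independent of the rows $\partial V_j/\partial\pi^\alpha=R_{j\alpha}$. Hence one of these free components, $y_*$, has $\partial\ell/\partial y_*>0$ after a choice of sign. Call the other coordinates $y'$.

For $D=4$ we have $\nu=d+1$, so the image of $\dd\,\pr$ at $x_0$ is $\ker\dd\ell$. We can then complete $y'$ to coordinates $(y',\lambda)$ on $\mathcal X$, and $y_*(y_0',\lambda)$ has a non-degenerate critical point in $\lambda$. The implicit function theorem continues it analytically to nearby $y'$. This defines $\bar Q$, and we call the critical value $h(y')$.

For $D\geq6$ put $\Phi=\ell+k_0|y-y_0|^2$. Since the Hessian is positive on $\ker\dd\,\pr$, the function $\Phi\circ\pr$ has a non-degenerate minimum at $x_0$ for large $k_0$. Choose a compact semialgebraic neighbourhood $\mathcal B$ of $x_0$ on which $\Phi\circ\pr\geq0$, with $\Phi\circ\pr>\delta>0$ on its boundary. Choose also a closed coordinate box around $y_0$ on which $\Phi<\delta$, and with $\Phi<0$ on the face of least $y_*$.

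By section 3.1 regular points are dense, so $\pr(\mathcal B)$ contains an open subset of the box. For $y'$ in the projection of that subset, let $h(y')$ be the least $y_*$ in the box with $(y',y_*)\in\pr(\mathcal B)$. The point $(y',h(y'))$ is above the bottom face, and its preimages in $\mathcal B$ are interior points. If $\pr$ were a submersion at one of them, a smaller $y_*$ would be attained. So they all have $\nu>d$. A surjective semialgebraic map has a semialgebraic section, and a semialgebraic map on an open set is analytic on a dense open subset \cite{BCR}. After shrinking the domain, both $h$ and a choice $\bar Q$ of preimage are therefore analytic.

In both cases $H=y_*-h(y')$ has the required properties.

\subsection{Fundamental GB and algebra of generators}

Near a regular point, choose a maximal set $\Psi'$ of components of $\Psi$ with independent $Q$-derivatives. Split $Q=(q,\lambda)$ so that $\partial\Psi'/\partial q$ is invertible. By (\ref{index}) there are $\frac12d(d-1)$ variables $\lambda$. All zero modes are trivial, so by (\ref{V}) the set $(\Psi',V_j)$ is an invertible recombination of $\Psi$. The implicit function theorem turns $\Psi'=0$ into $\chi\equiv q-\bar q(R,\pi,\lambda)=0$. The constraints $(\chi,\rho_q)$ are non-involutive, with
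\[
M=\begin{pmatrix}\{\chi,\chi\}&1\\-1&0\end{pmatrix},\qquad M^{-1}=\begin{pmatrix}0&-1\\1&\{\chi,\chi\}\end{pmatrix}.
\]
The inverse is local, although $\{\chi,\chi\}$ contains derivatives. Every correction term in (\ref{GB}) involves a bracket with $\rho_q$. Hence $(\omega_i,\pi^i)$ and $(\lambda,\rho_\lambda)$ remain canonical pairs under the GB.

The remaining constraints are $\rho_\lambda$, $G$ and $V_j$. The $\rho_\lambda$ commute with all of them. The functionals
\[
G[\zeta]=\int\ip\zeta G,\qquad\mathcal V[\xi]=\int\xi^j\big(V_j-\ip{\omega_j}G\big)=\int\ip{\pi^i}{\mathcal L_\xi\omega_i}
\]
generate frame rotations and spatial diffeomorphisms, and obey
\[
\{G[\zeta],G[\zeta']\}^*=G\big[[\zeta,\zeta']\big],\quad
\{\mathcal V[\xi],G[\zeta]\}^*=G[\mathcal L_\xi\zeta],\quad
\{\mathcal V[\xi],\mathcal V[\xi']\}^*=\mathcal V\big[[\xi,\xi']\big].
\]
The system is thus integrable. The constraints are independent, since $V_j=0$ fixes $d$ components of $\pi^\alpha$ and $G=0$ fixes $\partial_z\pi^z$. The number of degrees of freedom is
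\begin{equation}
d\dim\mathfrak h-\dim\mathfrak h-d=\tfrac12D^2(D-3)+1. \label{NA}
\end{equation}

The second sector consists of the fields with $V_j=H=0$ and $Q=\bar Q(R,\pi)$. For a zero mode, the differential of $K$ at fixed $X$ and $S$ is
\begin{equation}
\dd K=-\tfrac12\ip{B^{ij}}{\dd R_{ij}}+\ip{X_i-[S,Q_i]}{\dd\pi^i}. \label{dK}
\end{equation}
Since $K$ vanishes on the graph of $\bar Q$, we must have $\dd K=N\,\dd H+\xi^j\dd V_j$ for some $N$ and $\xi^j$. The map $(X,S)\mapsto(N,\xi)$ is injective, because the full differential of $\Psi$ is onto. As $\nu>d$, it is a bijection, and $\nu=d+1$. So in this sector the field equations of (\ref{L}) are exactly the constraints $G=V_j=H=0$ together with the characteristic equations generated by
\begin{equation}
\int\big(NH+\xi^jV_j-\ip{\omega_0}G\big). \label{HB}
\end{equation}
The pairs $(Q-\bar Q,\rho)$ are eliminated as before, and $(\omega_i,\pi^i)$ remain canonical.

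We must still test the integrability of $H$. The function $K$ is invariant under frame rotations and is a density under $GL(d)$. On a zero mode, $K$ and its derivatives with respect to $Q$, $X$ and $S$ all vanish. Hence (\ref{dK}) annihilates the generators of both groups acting on $(R,\pi)$. The brackets of $H$ with $G$ and $\mathcal V$ therefore vanish on the constraint surface. For the last bracket, use the zero mode with $\dd K=\dd H$. On the constraint surface,
\[
\{H[N],H[N']\}^*=\int(N'\partial_iN-N\partial_iN')\,\ip{B^{ij}}{X_j-[S,Q_j]}.
\]
Here $\ip{B^{ij}}{X_j}=0$ by (\ref{dens}), and $\ip{B^{ij}}{[S,Q_j]}=-\ip{[B^i,S]}S=0$ by (\ref{zm}). Thus $G$, $V_j$ and $H$ are in involution, and no further constraint arises. They are independent, since $H=0$ fixes one more component of $\pi^\alpha$. The number of degrees of freedom is
\begin{equation}
d\dim\mathfrak h-\dim\mathfrak h-D=\tfrac12D^2(D-3). \label{NB}
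\end{equation}

\subsection{Field equations}

We first check that both sectors contain initial data, since so far we have solved only the algebraic constraints. Take any point of either sector, and an analytic $\omega_i(x)$ with the corresponding curvature at $x=0$. Solve $V_j=0$, and also $H=0$ in the second sector, for components of $\pi^\alpha$, keeping its other components constant. Then $G=0$ is a first-order analytic system solved for $\partial_z\pi^z$. The Cauchy-Kovalevskaya theorem gives a local solution through the chosen point.

In the regular sector, (\ref{zm}) gives $F_{0i}=\xi^jF_{ji}$ and $Q_0=\xi^jQ_j$. The vector field $\partial_t-\xi^j\partial_j$ therefore annihilates both $Q$ and $R$. A time-dependent spatial diffeomorphism sets $\xi=0$, and a frame rotation sets $\omega_0=0$. The general solution is then
\begin{equation}
\omega_i=\omega_i(x),\qquad\pi^i=\pi^i(x),\qquad Q_0=0,\qquad\lambda=\lambda(t,x),\qquad q=\bar q(R,\pi,\lambda), \label{sol}
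\end{equation}
where $G=V_j=0$ and $\lambda(t,x)$ is arbitrary within the domain of $\bar q$. Together with (\ref{NA}), this proves (A).

In the second sector, take $N=1$, $\xi=0$ and $\omega_0=0$ in (\ref{HB}). Writing $\dd H=\frac12\ip{H^{ij}}{\dd R_{ij}}+\ip{H_j}{\dd\pi^j}$, we obtain
\begin{equation}
\dot\omega_j=H_j,\qquad\dot\pi^j=\nabla_iH^{ij},\qquad\dot R_{ij}=\nabla_iH_j-\nabla_jH_i . \label{evol}
\end{equation}
With $R$ regarded as an unknown, this is again a Cauchy-Kovalevskaya system, and it preserves the relation between $R$ and $\omega$. By section 3.3, the time derivatives of the constraints are linear combinations of the constraints and their spatial derivatives. All these time derivatives vanish initially, so the analytic solution obeys the constraints. With $Q_i=\bar Q_i$, and with $Q_0=S$ taken from the zero mode, it solves the field equations of (\ref{action}).

On this solution the $D$ rows $R_{0\alpha}=H_\alpha$ and $R_{j\alpha}$ are independent. No non-zero vector annihilates the curvature, so no change of frame or coordinates brings the solution to the form (\ref{sol}). Together with (\ref{NB}), this proves (B).

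\section{Final remarks}

We have extended the HJ analysis of \cite{BPP} from two dimensions to the first-order Euler action in every even dimension. In an orthonormal frame the integrability conditions reduce to the algebraic equation (\ref{zm}), whose solutions distinguish two sectors. The first cases are:
\begin{center}
\begin{tabular}{c|ccc}
$D$&generic degrees of freedom&arbitrary functions $\lambda$&evolving degrees of freedom\\ \hline
4&9&3&8\\
6&55&10&54\\
8&161&21&160
\end{tabular}
\end{center}
The value nine agrees with \cite{BH}, where it was obtained in different variables. The value eight equals the count of Alexandrov and Krasnov for modified non-chiral Pleba\'nski theories \cite{AK}, which are also theories of a Lorentz connection with a Hamiltonian constraint.

The region of maximal rank misses the evolving solutions. Indeed, within $\mathcal X$ and under (\ref{T}), a non-trivial zero mode requires $(R,\pi)$ to be a critical value of $\pr$. By Sard's theorem these values form a semialgebraic set of positive codimension. Evolution therefore costs at least one more constraint, and the second sector attains this minimum.

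Several questions remain open. We have proved that $H$ exists locally, but we have no closed formula for it, and we have not studied the hyperbolicity of (\ref{evol}). We have not classified the strata of still lower rank, nor the data outside $\mathcal X$. Finally, for $D\geq4$ the connection in (\ref{action}) may have torsion, as in \cite{JJC,BH}. Requiring it to be symmetric defines a different theory, to which our counts do not apply.

\begin{thebibliography}{99}
\bibitem{cara} C. Carath\'eodory, \emph{Calculus of Variations and Partial Differential Equations of the First Order}, Holden-Day (1965, 1967).
\bibitem{guler} Y. G\"uler, Nuovo Cimento B 107 (1992) 1389.
\bibitem{NIC} M. C. Bertin, B. M. Pimentel and C. E. Valc\'arcel, \emph{Non-involutive constrained systems and Hamilton-Jacobi formalism}, Ann. Phys. 323 (2008) 3137.
\bibitem{BPP} M. C. Bertin, B. M. Pimentel and P. J. Pompeia, \emph{General Relativity in two dimensions: a Hamilton-Jacobi constraint analysis}, arXiv:0911.2120.
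\bibitem{Deser} S. Deser, \emph{Inequivalence of first and second order formulations in $D=2$ gravity models}, arXiv:gr-qc/9512022.
\bibitem{KKM} N. Kiriushcheva, S. V. Kuzmin and D. G. C. McKeon, \emph{A canonical approach to the Einstein-Hilbert action in two spacetime dimensions}, arXiv:hep-th/0501204.
\bibitem{JJC} B. Janssen and A. Jim\'enez-Cano, \emph{On the topological character of metric-affine Lovelock Lagrangians in critical dimensions}, arXiv:1907.12100.
\bibitem{BH} M. Ba\~nados and M. Henneaux, \emph{Palatini Gauss-Bonnet theory}, JHEP 03 (2026) 064, arXiv:2511.20903.
\bibitem{BH2} M. Ba\~nados and M. Henneaux, \emph{Exact solution of two-dimensional Palatini Gauss-Bonnet theory on a strip}, arXiv:2604.15471.
\bibitem{HK} V. Husain and K. V. Kucha\v{r}, Phys. Rev. D 42 (1990) 4070; V. Husain, \emph{Diffeomorphism invariant $SU(N)$ gauge theories}, arXiv:hep-th/9901127.
\bibitem{BGH} M. Ba\~nados, L. J. Garay and M. Henneaux, \emph{The dynamical structure of higher dimensional Chern-Simons theory}, Nucl. Phys. B 476 (1996) 611.
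\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer (1998).
\bibitem{AK} S. Alexandrov and K. Krasnov, \emph{Hamiltonian analysis of non-chiral Plebanski theory and its generalizations}, Class. Quantum Grav. 26 (2009) 055005.
\end{thebibliography}

\end{document}
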